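\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\one{\mathbf{1}}

\begin{document}

\title{Hodge polygons of iterates of $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine the optimal bound, in terms of the Hodge slopes of an $F$-crystal, for the difference between the Hodge polygon of $F^n$ and $n$ times the Newton polygon. This extends Katz's sharp slope estimate from the first slope to the whole polygon. For the crystalline cohomology of an abelian variety of dimension $g$ it replaces a constant which is exponential in $g$ by the optimal one, which is at most $(g^2+1)/4$.
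\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p$. We denote by $W$ its ring of Witt vectors, by $K$ the fraction field of $W$, by $\val$ the valuation with $\val(p)=1$ and by $\sigma$ the Frobenius. Let $V$ be a $K$-vector space of dimension $h\geq 2$, let $F\colon V\to V$ be a $\sigma$-linear bijection and let $\Lambda\subset V$ be a $W$-lattice. We call $(\Lambda,F)$ an $F$-crystal. We do not require $F\Lambda\subset\Lambda$, which can always be arranged by multiplying $F$ by a power of $p$.

The Hodge slopes $\mu_1\leq\dots\leq\mu_h$ are the exponents of the elementary divisors of $F\Lambda$ with respect to $\Lambda$. The Hodge polygon is the function $H(\ell)=\mu_1+\dots+\mu_\ell$ on $\{0,\dots,h\}$. Let $H_n$ be the Hodge polygon of $F^n$, and let $N(\ell)$ be the sum of the $\ell$ smallest Newton slopes of $F$. Thus $p^{H_n(r)}$ is the exact power of $p$ dividing $F^n$ on $\bigwedge^r\Lambda$. By Mazur's inequality and a theorem of Katz \cite[Thm.~1.4.1, Cor.~1.4.4]{Katz} we have
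\begin{equation}\label{eq limit}
 H_n\leq nN\qquad\text{and}\qquad \lim_{n\to\infty}H_n/n=N .
\end{equation}
We are interested in the size of the error term
\[
 E_n(r)\coloneqq nN(r)-H_n(r)\geq 0\qquad(0<r<h).
\]

For $r=1$ it is controlled by Katz's sharp slope estimate \cite[\S~1.5]{Katz}. This says that if $F\Lambda\subset\Lambda$, all Newton slopes are at least $\lambda$, and exactly $s$ Hodge slopes are smaller than $\lambda$, then $F^{n+s}$ is divisible by $p^{\lceil n\lambda\rceil}$. Estimates for the smallest and the largest Hodge slope of $F^n$ also enter the work on isomorphism numbers in \cite{Vasiu}, \cite{Xiao} and \cite{LNV}. For general $r$ one can apply Katz's estimate to $\bigwedge^r\Lambda$, but the resulting constant involves the Hodge numbers of the exterior power and can be exponentially large in $h$. A bound independent of $n$ is also implicit in the finiteness theorem of Rapoport and Zink \cite{RZ} (see also \cite{CN}). To our knowledge, the optimal bound has not been determined for $1<r<h-1$.

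In this paper we determine it for all Hodge polygons and all $r$. Let
\[
 \delta(\ell)\coloneqq\frac{\ell}{h}H(h)-H(\ell)
\]
be the distance between the Hodge polygon and its chord. For $0\leq j\leq h$ we put
\begin{equation}\label{eq T}
 T(r,j)\coloneqq\sum_{\substack{|r-j|<\ell<\min(r+j,\,2h-r-j)\\ \ell\not\equiv r+j \bmod 2}}\delta(\ell).
\end{equation}

\begin{theorem}\label{thm main}
 Let $\mu_1\leq\dots\leq\mu_h$ be integers.
 \begin{enumerate}
  \item Every $F$-crystal with these Hodge slopes satisfies
  \[
   E_n(r)\leq\max_{0\leq j\leq\min(n,h)}T(r,j)\qquad\text{for all } n\geq1 \text{ and } 0<r<h.
  \]
  \item There is an isoclinic $F$-crystal over $\FF_p$ with these Hodge slopes such that $E_n(r)\geq T(r,j)$ for all $r$ and $j$ and all $n\geq 1$ with $n\equiv j \bmod h$.
 \end{enumerate}
 In particular, for every $n$ and $r$ the right hand side in \textup{(1)} is the largest value which $\max_{m\leq n}E_m(r)$ takes on $F$-crystals with the given Hodge slopes.
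\end{theorem}

The first assertion follows from an estimate which takes the Newton polygon into account.

\begin{definition}\label{def C}
 A subset of $\{1,\dots,h-1\}$ is called sparse if it does not contain two consecutive integers. For $0<r<h$ let $\bar r=\min(r,h-r)$. For a function $d\colon\{0,\dots,h\}\to\RR$ we define
 \[
  C_r(d)\coloneqq\max\Big\{\sum_{\ell\in S}d(\ell)\ \Big|\ S\text{ sparse},\ \#S\leq\bar r\Big\}.
 \]
 The empty set is allowed, so $C_r(d)\geq0$.
\end{definition}

\begin{theorem}\label{thm line}
 Let $L$ be an affine function with $L\leq N$ on $\{0,\dots,h\}$. Then
 \[
  H_n(r)\geq nL(r)-C_r(L-H)\qquad\text{for all } n\geq1 \text{ and } 0<r<h.
 \]
\end{theorem}

\begin{remark}
 \begin{enumerate}
  \item[(a)] For $r=1$ and $L(\ell)=\lambda\ell$ the theorem reads $H_n(1)\geq n\lambda-\sum_{\mu_i<\lambda}(\lambda-\mu_i)$. This contains Katz's estimate.
  \item[(b)] We have $\max_jT(r,j)=C_r(\delta)$, see \eqref{eq CT}. Hence $C_r(\delta)$ is the optimal bound for $E_n(r)$ which is independent of $n$.
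  \item[(c)] Theorem~\ref{thm main} is optimal for every prescribed Hodge polygon. If a non-isoclinic Newton polygon is prescribed as well, Theorem~\ref{thm line} can give a smaller bound. We do not claim that this smaller bound is optimal.
 \end{enumerate}
\end{remark}

For Dieudonn\'e modules the constants take a simple form.

\begin{corollary}\label{cor abelian}
 \begin{enumerate}
  \item For the Dieudonn\'e module of a $p$-divisible group of codimension $c$ and dimension $d$ we have $E_n(r)\leq(cd+1)/4$ for all $n$ and $r$.
  \item Let $X$ be an abelian variety of dimension $g$ over $k$, let $1\leq r\leq g$, and let $\lambda$ be the smallest Newton slope of $H^r_{\rm cris}(X/W)$. Then $F^n$ is divisible on $H^r_{\rm cris}(X/W)$ by $p^{\lceil n\lambda-C\rceil}$, where
  \[
   C=\tfrac12\big(rg-\lfloor r^2/2\rfloor\big).
  \]
  For every $g$ there is a supersingular abelian variety over $\overline\FF_p$ for which none of these constants can be decreased.
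 \end{enumerate}
\end{corollary}

For comparison, if $X$ is supersingular and $r=g$, then Katz's estimate yields the constant $\frac g2\sum_{i<g/2}\binom gi^2$. We also obtain an effective form of \eqref{eq limit}.

\begin{corollary}\label{cor newton}
 If $n>h\cdot\max_rC_r(\delta)$, then the Newton polygon is the lower convex hull of the points $(r,\lceil H_n(r)/n\rceil)$ with $0\leq r\leq h$.
\end{corollary}

To prove Theorem~\ref{thm line} we regard $\Lambda$ as a point in the space of norms on $V$, and move this point until its Hodge polygon lies above $L$. Near any given norm, $F$ has the same Hodge polygons as a monomial operator (Section~\ref{sec norms}). For monomial operators we show that $C_r(L-H)$, as long as it is positive, can be decreased at unit speed (Section~\ref{sec comb}). Ekeland's variational principle then bounds the distance which has to be covered (Section~\ref{sec reduction}). Theorem~\ref{thm main} and the corollaries are deduced in Section~\ref{sec optimal}.

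\section{Norms on isocrystals}\label{sec norms}

We extend the definition of the Hodge polygon from lattices to norms and describe how it varies in a neighbourhood of a given norm.

\subsection{Hodge polygons of norms}

We write norms additively. Thus a norm on $V$ is a map $x\colon V\to\RR\cup\{\infty\}$ which is finite on $V\setminus\{0\}$ and satisfies $x(au)=\val(a)+x(u)$ and $x(u+u')\geq\min(x(u),x(u'))$. A basis $(e_i)$ is orthogonal for $x$ if $x(\sum a_ie_i)=\min_i x(a_ie_i)$. As $K$ is complete and discretely valued, any two norms have a common orthogonal basis, see \cite[\S~1]{BT}. A norm $x$ induces a norm on $\bigwedge^\ell V$, which we again denote by $x$. If $(e_i)$ is orthogonal, then so is the basis of wedge products $e_I$, and $x(e_I)=\sum_{i\in I}x(e_i)$.

\begin{notation}
 For $v\in\RR^h$ we denote by $\|v\|_r$ the sum of the $r$ largest entries of $v$ minus the sum of its $r$ smallest entries. For two norms $x,y$ we put
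 \[
  \rho_r(x,y)\coloneqq\sup_u\big(x(u)-y(u)\big)-\inf_u\big(x(u)-y(u)\big),
 \]
 where $u$ runs through the non-zero elements of $\bigwedge^rV$.
\end{notation}

If $(e_i)$ is orthogonal for $x$ and $y$ and $v_i=x(e_i)-y(e_i)$, then $\rho_r(x,y)=\|v\|_r$. For $0<r<h$ we have $\|v\|_r=\|v\|_{h-r}$ and $\|v\|_1\leq\|v\|_r\leq\bar r\|v\|_1$. Hence $\rho_r$ is a metric on the set $\mathcal B$ of norms modulo additive constants, and it is equivalent to $\rho_1$. This metric is complete, since a uniform limit of norms is a norm.

For $x\in\mathcal B$ let
\[
 H_{n,x}(\ell)\coloneqq\inf\big\{x(F^nu)-x(u)\ \big|\ 0\neq u\in\textstyle\bigwedge^\ell V\big\}.
\]
If $x$ is the norm attached to $\Lambda$, then $H_{n,x}=H_n$. Directly from the definitions we obtain
\begin{align}
 H_{n,x}(\ell)&\geq nH_{1,x}(\ell),\label{eq super}\\
 |H_{n,x}(\ell)-H_{n,y}(\ell)|&\leq\rho_\ell(x,y).\label{eq lip}
\end{align}
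In particular $H_{1,x}$ depends continuously on $x$, and by \eqref{eq limit} we have $H_{n,x}/n\to N$ for every $x$. Note also that $H_{1,x}$ and $N$ agree at $0$ and at $h$.

\subsection{Monomial normal forms}

In this subsection we assume that $k=\overline\FF_p$. We use the following special case of a theorem of He and Rapoport. For the stabiliser of a lattice it is due to Viehmann \cite{Vi}, and is closely related to the classification of $F$-zips in \cite{MW}.

\begin{theorem}[{\cite[Thm.~6.1]{HR}}]\label{thm HR}
 Let $P\subset\GL_h(K)$ be a standard parahoric subgroup with pro-unipotent radical $P_1$. For every $b\in\GL_h(K)$ there are an element $g\in P$ and a monomial matrix $w$ such that $g^{-1}b\sigma(g)\in P_1wP_1$.
\end{theorem}

\begin{notation}
 For $m\in\RR^h$ let $M_m(\ell)$ be the sum of the $\ell$ smallest entries of $m$. We call $I\subset\{1,\dots,h\}$ a lowest set for $m$ if $\sum_{i\in I}m_i=M_m(\#I)$. For a permutation $c$ of $\{1,\dots,h\}$ and $v\in\RR^h$ we define $D_cv\in\RR^h$ by $(D_cv)_i=v_{c(i)}-v_i$.
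\end{notation}

\begin{lemma}\label{lem model}
 For every norm $y$ there are an orthogonal basis $(e_i)$, a permutation $c$ and a vector $m\in\RR^h$ with the following properties.
 \begin{enumerate}
  \item Let $y_v$ be the norm with orthogonal basis $(e_i)$ and $y_v(e_i)=y(e_i)+v_i$. Then $H_{1,y_v}=M_{m+D_cv}$ for all $v$ in a neighbourhood of $0\in\RR^h$.
  \item If $m$ has a $c$-stable lowest set with $\ell$ elements, then $N(\ell)=M_m(\ell)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Choose an orthogonal basis with $0\leq y(e_1)\leq\dots\leq y(e_h)<1$. The group $P$ of linear isometries of $y$ is then a standard parahoric subgroup. Its pro-unipotent radical $P_1$ consists of those $g$ which satisfy $y(gu-u)>y(u)$ for all $u\neq0$. Both groups are stable under $\sigma$. By Theorem~\ref{thm HR} we may change the basis by an element of $P$ and assume that
 \[
  F=g\circ F_0\circ g'\qquad\text{with } g,g'\in P_1,
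 \]
 where $F_0$ is $\sigma$-linear and $F_0e_i=a_ie_{c(i)}$ for a permutation $c$ and some $a_i\in K^\times$. Let $m_i=y(F_0e_i)-y(e_i)$.

 The values of $y$ lie in finitely many cosets of $\ZZ$. Thus there is an $\varepsilon>0$ such that $g-1$ and $g'-1$ increase $y$ by at least $\varepsilon$. If $|v_i|<\varepsilon/2$ for all $i$, they also increase $y_v$ strictly, so that $g$ and $g'$ are isometries of $y_v$. We may then compute $H_{1,y_v}$ using $F_0$ instead of $F$. As $y_v(F_0e_i)-y_v(e_i)=(m+D_cv)_i$, this proves (1).

 Now let $I$ be a $c$-stable lowest set with $\ell$ elements, and put $s=M_m(\ell)$. Let $U\subset\bigwedge^\ell V$ be the set of all $ae_I+u'$ with $a\neq0$ and $y(u')>y(ae_I)$. The group $P_1$ preserves $U$ and $y$. The map $F_0$ increases $y$ by at least $s$ on $\bigwedge^\ell V$. It preserves the line $Ke_I$, and on this line it increases $y$ by exactly $s$. Hence $F(U)\subset U$ and $y(Fu)=y(u)+s$ for all $u\in U$. Together with \eqref{eq super} this gives $H_{n,y}(\ell)=ns$ for all $n$, and thus $N(\ell)=s$.
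\end{proof}

\section{A combinatorial inequality}\label{sec comb}

Throughout this section we fix $0<r<h$, a vector $m\in\RR^h$, a permutation $c$ and an affine function $L$. The function $d\coloneqq L-M_m$ on $\{0,\dots,h\}$ is concave. All intervals are intervals of integers. We make the following assumptions.
\begin{enumerate}
 \item[(A)] The interval $J\coloneqq\{\ell\mid d(\ell)>0\}$ is non-empty and contains neither $0$ nor $h$.
 \item[(B)] If $\ell\in J$, then no lowest set for $m$ with $\ell$ elements is $c$-stable.
\end{enumerate}

\begin{proposition}\label{prop slope}
 Let $0<\theta<1$. Then $v=0$ is not a local minimum of the function
 \[
  v\mapsto C_r(L-M_{m+D_cv})+\theta\|v\|_r .
 \]
\end{proposition}

\subsection{Optimal sets}

We call a set optimal if it realises the maximum in the definition of $C_r(d)$. If $S$ is optimal, then so is $S\cap J$. Let $[a,b]\subset J$ be the interval on which $d$ attains its maximum. Then $d$ is strictly increasing on $[0,a]$ and strictly decreasing on $[b,h]$. Hence
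\begin{equation}\label{eq corners}
 \text{$M_m$ has break points at $a$ and at $b$.}
\end{equation}
For $a-1\leq\ell\leq b$ let $Q_\ell\coloneqq\{\ell,\ell+1\}\cap J$. These $b-a+2$ sets are non-empty.

\begin{lemma}\label{lem optimal}
 One of the following assertions holds.
 \begin{enumerate}
  \item Every optimal set has exactly $\min\big(\bar r,\lceil (b-a+1)/2\rceil\big)$ elements in $[a,b]$.
  \item Every optimal set meets each of the sets $Q_{a-1},\dots,Q_b$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 It suffices to consider optimal sets contained in $J$. If all of them are contained in $[a,b]$, then they are as large as Definition~\ref{def C} permits, and (1) holds.

 Otherwise let $S\subset J$ be any optimal set with an element $s\notin[a,b]$. Assume that $S$ does not meet $Q_\ell$, so that it contains neither $\ell$ nor $\ell+1$. If $s<a$, then $s<\ell$, and we increase all elements of $S$ below $\ell$ by one. The new set is sparse. The shifted elements are at most $b$, so none of their values under $d$ decreases, and that of $s$ increases. This contradicts optimality. If $s>b$, we argue in the same way by decreasing all elements above $\ell+1$. Thus $S$ meets every $Q_\ell$.

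 In particular $S$ has at least $\lfloor(b-a+1)/2\rfloor$ elements in $[a,b]$, in addition to the element $s$ with $d(s)>0$. An optimal set contained in $[a,b]$ must therefore have more than $\lfloor(b-a+1)/2\rfloor$ elements. Then $b-a$ is even and the set is $\{a,a+2,\dots,b\}$, which also meets every $Q_\ell$. Hence (2) holds.
\end{proof}

\subsection{Directions of descent}

\begin{proof}[Proof of Proposition~\ref{prop slope}]
 For $m'\in\RR^h$ we have
 \[
  C_r(L-M_{m'})=\max_{S,(I_\ell)}\ \sum_{\ell\in S}\Big(L(\ell)-\sum_{i\in I_\ell}m'_i\Big),
 \]
 where $S$ is as in Definition~\ref{def C} and $I_\ell\subset[1,h]$ has $\ell$ elements. This is a maximum of finitely many affine functions of $m'$. Its subdifferential at $m$ is the negative of the convex hull of the vectors
 \begin{equation}\label{eq vertices}
  \sum_{\ell\in S}\one_{I_\ell}\qquad\text{with $S$ optimal and all $I_\ell$ lowest sets for $m$,}
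 \end{equation}
 where $\one_I$ denotes the characteristic function of $I$. Assume that $v=0$ is a local minimum. By the sum and chain rules for subdifferentials \cite[Thm.~23.8, 23.9]{Ro} there is a convex combination $\xi$ of the vectors \eqref{eq vertices} such that
 \[
  \sum_i(\xi_i-\xi_{c(i)})\,v_{c(i)}=\langle\xi,D_cv\rangle\leq\theta\|v\|_r\qquad\text{for all }v\in\RR^h.
 \]
 We have $\|\pm\one_{\{j\}}\|_r=1$, and $\|\one_I\|_r\leq\bar r$ for every $I$. Thus
 \begin{equation}\label{eq dual}
  |\xi_i-\xi_{c(i)}|<1\ \text{ for all } i,\qquad\text{and}\qquad\sum_i\max(0,\xi_i-\xi_{c(i)})<\bar r.
 \end{equation}

 If $m_i<m_j$, then every lowest set containing $j$ contains $i$, so $\xi_i\geq\xi_j$. After renumbering the coordinates and conjugating $c$ accordingly, we may therefore assume that
 \[
  m_1\leq\dots\leq m_h\qquad\text{and}\qquad\xi_1\geq\dots\geq\xi_h .
 \]
 For a non-empty interval $Q=[s,t]\subset[1,h-1]$ we consider the linear form $\Delta_Q(\eta)\coloneqq\eta_s-\eta_{t+1}$ on $\RR^h$. It is additive under subdivision of $Q$.

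 \smallskip
 \noindent\emph{Claim 1.} Let $Q\subset J$. Then $\Delta_Q(\xi)<\bar r$. If $\#Q\leq2$, then $\Delta_Q(\xi)<1$.

 For $\ell\in J$ the set $[1,\ell]$ is a lowest set, so by (B) there is an $i$ with $i\leq\ell<c(i)$. Since $\xi$ is decreasing, we obtain
 \[
  \Delta_Q(\xi)\leq\sum_{\ell=1}^{h-1}(\xi_\ell-\xi_{\ell+1})\cdot\#\{i\mid i\leq\ell<c(i)\}=\sum_i\max(0,\xi_i-\xi_{c(i)})<\bar r .
 \]
 For $Q=\{\ell\}$ and $i$ as above we have $\Delta_Q(\xi)\leq\xi_i-\xi_{c(i)}<1$. Now let $Q=\{\ell,\ell+1\}$. By \eqref{eq dual} it suffices to show that $c$ or $c^{-1}$ maps some element of $[1,\ell]$ into $[\ell+2,h]$. Assume that this is not the case. As $[1,\ell]$ is not stable under $c$, some element of its complement is mapped into it, and this element must be $\ell+1$. As $[1,\ell+1]$ is not stable either, one of its elements is mapped out of it, and this element must also be $\ell+1$. Thus $c(\ell+1)\leq\ell$ and $c(\ell+1)\geq\ell+2$, which is absurd. This proves Claim~1.

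 \smallskip
 \noindent\emph{Claim 2.} Let $I$ be a lowest set with $j$ elements. Then
 \[
  \Delta_{[a,b]}(\one_I)\geq\one_{[a,b]}(j)\qquad\text{and}\qquad\sum_{\ell=a-1}^{b}\Delta_{Q_\ell}(\one_I)\geq\#\{\ell\mid j\in Q_\ell\}.
 \]

 Let $[\alpha,\beta]=[a-1,b+1]\cap J$ and $\eta=\one_I$. The two left hand sides are
 \[
  \eta_a-\eta_{b+1}\qquad\text{and}\qquad\eta_\alpha+\eta_a-\eta_{b+1}-\eta_{\beta+1}.
 \]
 By \eqref{eq corners} we have $m_a<m_{a+1}$ and $m_b<m_{b+1}$. If $a\leq j\leq b$, it follows that $[1,a]\subset I\subset[1,b]$, and the two expressions equal $1$ and $2$, as required. If $j<a$, then $I\subset[1,a]$ and both are non-negative. Here a right hand side is non-zero only in the second inequality and for $j=\alpha=a-1$, when it equals $1$. In this case $I$ misses only one element of $[1,a]$, so $\eta_\alpha+\eta_a\geq1$. Finally, if $j>b$, then $I\supset[1,b]$ and both expressions are again non-negative. In the remaining case $j=\beta=b+1$ the set $I$ has only one element outside $[1,b]$, so $\eta_{b+1}+\eta_{\beta+1}\leq1$. This proves Claim~2.

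 \smallskip
 We now apply Claim~2 to the summands in \eqref{eq vertices}. In the first case of Lemma~\ref{lem optimal} we obtain
 \[
  \Delta_{[a,b]}(\xi)\geq\min\big(\bar r,\lceil(b-a+1)/2\rceil\big).
 \]
 This contradicts Claim~1, since $[a,b]$ can be divided into $\lceil(b-a+1)/2\rceil$ intervals with at most two elements. In the second case we obtain
 \[
  \sum_{\ell=a-1}^b\Delta_{Q_\ell}(\xi)\geq b-a+2,
 \]
 whereas by Claim~1 each of the $b-a+2$ summands is smaller than $1$.
\end{proof}

\section{Reduction to the monomial case}\label{sec reduction}

In this section we prove Theorem~\ref{thm line}. We use Ekeland's variational principle in the following form.

\begin{lemma}[{\cite[Thm.~1.1]{Ek} and its proof}]\label{lem ekeland}
 Let $(\mathcal X,\rho)$ be a complete metric space, let $\Psi\colon\mathcal X\to\RR_{\geq0}$ be continuous and let $\theta>0$. For every $x\in\mathcal X$ there is a $y\in\mathcal X$ such that
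 \[
  \Psi(y)+\theta\rho(x,y)\leq\Psi(x)\qquad\text{and}\qquad\Psi(y)\leq\Psi(z)+\theta\rho(y,z)\ \text{ for all }z\in\mathcal X.
 \]
\end{lemma}

\begin{proposition}\label{prop distance}
 Let $k=\overline\FF_p$, let $L\leq N$ be affine, and let $0<r<h$ and $0<\theta<1$. For every $x\in\mathcal B$ there is a $y\in\mathcal B$ with
 \[
  H_{1,y}\geq L\qquad\text{and}\qquad\rho_r(x,y)\leq\theta^{-1}C_r(L-H_{1,x}).
 \]
\end{proposition}

\begin{proof}
 Apply Lemma~\ref{lem ekeland} to $(\mathcal B,\rho_r)$ and $\Psi(z)=C_r(L-H_{1,z})$. The resulting point $y$ satisfies the bound on the distance. Assume that $H_{1,y}\geq L$ does not hold, and choose $(e_i)$, $c$ and $m$ as in Lemma~\ref{lem model}. Then $M_m=H_{1,y}$. As this polygon has the same end points as $N$, assumption (A) of Section~\ref{sec comb} is satisfied. For $\ell\in J$ we have $M_m(\ell)<L(\ell)\leq N(\ell)$, so (B) follows from Lemma~\ref{lem model}~(2). By Lemma~\ref{lem model}~(1) we have
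 \[
  \Psi(y_v)+\theta\rho_r(y,y_v)=C_r(L-M_{m+D_cv})+\theta\|v\|_r
 \]
 for small $v$. By the choice of $y$ this function has a minimum at $v=0$, in contradiction to Proposition~\ref{prop slope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm line}]
 Assume first that $k=\overline\FF_p$. Let $x$ be the norm attached to $\Lambda$ and let $y$ be as in Proposition~\ref{prop distance}. By \eqref{eq lip} and \eqref{eq super},
 \[
  H_n(r)\geq H_{n,y}(r)-\rho_r(x,y)\geq nL(r)-\theta^{-1}C_r(L-H).
 \]
 Letting $\theta$ tend to $1$ gives the assertion.

 Now let $k$ be arbitrary. Multiplying $F$ by $p$ and adding $\ell$ to $L(\ell)$ does not change the assertion, so we may assume that $F$ is given by a matrix $B$ with entries in $W$. Fix $n$ and $\varepsilon>0$. By \eqref{eq limit} there is an $n'$ with $H_{n'}/n'\geq L-\varepsilon$. The polygon $H_j$ is determined by the valuations of the minors of $B\sigma(B)\cdots\sigma^{j-1}(B)$. Thus prescribing $H_1$, $H_n$ and $H_{n'}$ is a constructible condition, defined over $\FF_p$, on finitely many Witt coordinates of the entries of $B$. By the Nullstellensatz there is an $F$-crystal over $\overline\FF_p$ with the same three polygons. By \eqref{eq limit} its Newton polygon lies above $H_{n'}/n'$, and hence above $L-\varepsilon$. We apply the first case to this crystal and to $L-\varepsilon$, and let $\varepsilon$ tend to $0$.
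\end{proof}

\section{The optimal constants}\label{sec optimal}

We deduce Theorem~\ref{thm main} by choosing the line $L$ suitably. Let $L_0$ be a supporting line of the convex polygon $N$ at $r$, and let $A$ be any affine function which is non-negative on $[0,h]$. Then $L=L_0-A$ satisfies $L\leq N$. As $N$ lies below its chord, we also have $L-H\leq\delta-A$. Hence Theorem~\ref{thm line} implies
\begin{equation}\label{eq A}
 E_n(r)\leq nA(r)+C_r(\delta-A).
\end{equation}
Note that $\delta$ is concave and non-negative, and that it vanishes at $0$ and at $h$.

\subsection{Sparse sums of concave functions}

By a progression we mean a set of the form $\{u+1,u+3,\dots,u+2s-1\}$.

\begin{lemma}\label{lem concave}
 Let $d\colon\{0,\dots,h\}\to\RR$ be concave and let $S$ be sparse.
 \begin{enumerate}
  \item The convex hull of $S$ contains a progression $S'$ with $\#S'=\#S$ and $\sum_{S'}d\geq\sum_Sd$.
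  \item Let $s\geq 1$ and $0\leq u\leq h-2s$ be such that $d(u)=d(u+2s)\geq0$. If $\#S\leq s$ or $d(u)=0$, then
  \[
   \sum_{\ell\in S}d(\ell)\leq\sum_{i=1}^sd(u+2i-1).
  \]
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $t$ be a point at which $d$ is maximal, and let $\ell<\ell'$ be successive elements of $S$ with $\ell'-\ell>2$. If $\ell<t$, we increase all elements up to $\ell$ by one. Otherwise $\ell'>t$, and we decrease all elements from $\ell'$ on by one. The sum does not decrease, and (1) follows by induction on the diameter of $S$.

 In (2) we may subtract the constant $d(u)$ and assume that $d(u)=0$. Then $d$ is non-negative between $u$ and $u+2s$ and non-positive elsewhere. By (1) it remains to compare $\sum_{i=1}^{s-1}d(u+2i)$ with the right hand side. For this we add the inequalities $d(u+2i-2)+d(u+2i)\leq2d(u+2i-1)$.
\end{proof}

Replacing $r$ by $h-r$ and $\delta(\ell)$ by $\delta(h-\ell)$ changes neither $T(r,j)$ nor $C_r(\delta)$, nor the set of values of the right hand side of \eqref{eq A}. In computing these quantities we may thus assume that $r\leq h/2$. Then the progressions with $r$ elements in $[1,h-1]$ are the index sets in \eqref{eq T} for $r\leq j\leq h-r$. Every shorter progression is contained in one of them, except for $\{2,4,\dots,h-2\}$ if $h=2r$. This exception is covered by Lemma~\ref{lem concave}~(2). As all index sets in \eqref{eq T} are sparse with at most $\bar r$ elements, Lemma~\ref{lem concave}~(1) yields
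\begin{equation}\label{eq CT}
 C_r(\delta)=\max_{\bar r\leq j\leq h-\bar r}T(r,j)=\max_{0\leq j\leq h}T(r,j).
\end{equation}

\subsection{The upper bound and the extremal crystal}

\begin{proof}[Proof of Theorem~\ref{thm main}]
 For (1) we assume that $r\leq h/2$ and choose $A$ in \eqref{eq A} as follows.

 \emph{Case 1: $n\leq r$.} Let $A$ agree with $\delta$ at $r-n$ and at $r+n$. It is non-negative between these points, and outside we have $A\geq\delta\geq0$ by concavity. Lemma~\ref{lem concave}~(2) with $u=r-n$ and $s=n$ gives $C_r(\delta-A)\leq T(r,n)-nA(r)$. Thus $E_n(r)\leq T(r,n)$.

 \emph{Case 2: $r<n\leq h-r$ and $\delta(n+r)\geq\delta(n-r)$.} Let $A(\ell)=\gamma\ell$ with $\gamma=(\delta(n+r)-\delta(n-r))/2r\geq0$. The concave function $\delta-A$ takes the same value at $n-r$ and at $n+r$. This value is at least $(\delta-A)(0)=0$. Lemma~\ref{lem concave}~(2) with $u=n-r$ and $s=r$ gives $C_r(\delta-A)\leq T(r,n)-\gamma nr$. Again $E_n(r)\leq T(r,n)$.

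 \emph{Case 3: all other $n$.} We take $A=0$. By \eqref{eq CT} it suffices to show that the maximum of $T(r,j)$ over $r\leq j\leq h-r$ is attained at some $j\leq n$. This is clear if $n\geq h-r$. Otherwise $r<n<h-r$ and $\delta(n+r)<\delta(n-r)$. By concavity, $\delta(\ell+1)-\delta(\ell)\leq\frac12(\delta(\ell+1)-\delta(\ell-1))$. For $n\leq j<h-r$ it follows that
 \[
  T(r,j+1)-T(r,j)\leq\tfrac12\big(\delta(j+r)-\delta(j-r)\big)\leq\tfrac12\big(\delta(n+r)-\delta(n-r)\big)<0 .
 \]
 This completes the proof of (1).

 For (2) let $\Lambda$ have a basis $(e_i)$ indexed by $\ZZ/h\ZZ$, and let $Fe_i=p^{a_i}e_{i+1}$, where
 \[
  (a_0,a_1,a_{-1},a_2,a_{-2},\dots)=(\mu_1,\mu_2,\mu_3,\mu_4,\mu_5,\dots).
 \]
 This crystal has the given Hodge slopes. It is isoclinic because $F^he_i=p^{H(h)}e_i$. Let $Z_\ell\subset\ZZ/h\ZZ$ consist of the first $\ell$ of the indices $0,1,-1,2,\dots$. It is an arc of length $\ell$ with $\sum_{i\in Z_\ell}a_i=H(\ell)$, and the arcs $Z_\ell$ with $\ell$ of a given parity have a common centre. If $I$ is an arc of length $r$, then $F^je_I$ has valuation
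 \[
  \sum_{i\in I}\sum_{t=0}^{j-1}a_{i+t}=\sum_i a_i\cdot(\one_I*\one_{[0,j-1]})(i),
 \]
 where $*$ denotes convolution on $\ZZ/h\ZZ$. For a suitable position of $I$ we have
 \[
  \one_I*\one_{[0,j-1]}=\max(0,r+j-h)+\sum_\ell\one_{Z_\ell},
 \]
 where $\ell$ runs through the index set in \eqref{eq T}. Indeed, for $r+j\leq h$ this is the decomposition of a trapezoid into its horizontal layers, and the case $r+j>h$ follows by passing to the complements of the two arcs. The values of the left hand side add up to $rj$. Hence the valuation of $F^je_I$ equals $\frac{rj}{h}H(h)-T(r,j)=jN(r)-T(r,j)$. Using $F^he_i=p^{H(h)}e_i$ once more, we obtain $E_n(r)\geq T(r,j)$ for all $n\equiv j\bmod h$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor abelian}]
 In (1) the Hodge slopes are $0$ and $1$, with multiplicities $c$ and $d$. Extend $\delta$ piecewise linearly to the real interval from $0$ to $h$. Its integral is $cd/2$, and its only break point is $c$, where the slope drops by $1$. Thus $2\delta(\ell)-\int_{\ell-1}^{\ell+1}\delta$ equals $1/2$ for $\ell=c$ and vanishes otherwise. For the elements of a sparse set these intervals of integration do not overlap, so $2C_r(\delta)\leq(cd+1)/2$. The assertion follows from Theorem~\ref{thm main} and \eqref{eq CT}.

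 In (2) we have $H^r_{\rm cris}(X/W)=\bigwedge^rH^1_{\rm cris}(X/W)$, and for $H^1_{\rm cris}(X/W)$ we have $N(r)=\lambda$ and $\delta(\ell)=(g-|\ell-g|)/2$. For $r\leq j\leq2g-r$ the function $T(r,j)$ is concave in $j$ and symmetric about $j=g$. Hence
 \[
  C_r(\delta)=T(r,g)=\tfrac12\Big(rg-\sum_{i=1}^r|r+1-2i|\Big)=\tfrac12\big(rg-\lfloor r^2/2\rfloor\big).
 \]
 The crystal of Theorem~\ref{thm main}~(2) attains these constants. It is a Dieudonn\'e module which is isoclinic of slope $1/2$. Over $\overline\FF_p$ it is therefore the Dieudonn\'e module of an abelian variety isogenous to the $g$-th power of a supersingular elliptic curve.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor newton}]
 By Theorem~\ref{thm main} and \eqref{eq CT} we have $N(r)-1/h<H_n(r)/n\leq N(r)$. The break points of $N$ have integral coordinates, so the denominator of $N(r)$ is at most $h$. Thus $\lceil H_n(r)/n\rceil=\lceil N(r)\rceil$ for all $r$. The points $(r,\lceil N(r)\rceil)$ lie on or above the Newton polygon and include all of its vertices.
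\end{proof}

\end{document}
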